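# Large deviations of the atom number in a thermal 1D Bose gas at any coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exponent of the probability that a long interval of the Lieb–Liniger gas contains a prescribed number of atoms, for any repulsion, any positive temperature and any filling of the interval. The crossover from quantum to thermal fluctuations is governed by a quadratic obstacle problem in one variable. The result follows from matching bounds on the microscopic probability, with no classical-field or hydrodynamic assumption. It implies a third-order transition in the emptiness probability at every coupling. For an interval of any fixed length we also prove that the far tail is $\exp(-CN^{5/3})$ and compute $C$.

*Introduction.* Repeated images of a one-dimensional Bose gas sample the probability $P_N(R)$ that a pixel of length $R$ holds $N$ atoms [1]. This distribution, the full counting statistics (FCS), is hard to compute even for the integrable Lieb–Liniger model [2].

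Arzamasovs and Gangardt [3] obtained it in the classical field approximation. In units $\hbar=m=k_B=1$, this requires a coupling $g$ much smaller than the density $\bar n$, and temperatures $g\bar n\ll T\ll\bar n^2$. At general coupling the FCS is known for vanishingly short intervals [4]. For long intervals at fixed $T$, its generating function has a Bethe ansatz expansion [5] that starts with Yang–Yang thermodynamics [6]. The corresponding large deviation law has been proved for ideal and dilute quantum gases [7].

When quantum fluctuations matter, the usual tool is imaginary-time hydrodynamics [8]. Recent progress concerns the single probability $P_0$ at $T=0$. Its exponent was found for polytropic fluids [9] and conjectured for the Lieb–Liniger gas at any coupling [10]. Huang and Zhu [11] derived it, with subleading terms, from a determinant representation. Abanov and Khanikati [12] obtained it by a hodograph transformation. They assumed that the transformation is invertible, that the instanton minimizes the action, and that this action gives the exponent. To our knowledge, exact exponents in this quantum regime for $N>0$ [13] or $T>0$ [14] are available only at the free-fermion point $g=\infty$.

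In this Letter we obtain the exponent for all fillings, couplings and positive temperatures. We use the hodograph equation of Ref. [12], with new boundary conditions, and we prove the three properties assumed there for our problem. The proofs are in the Supplemental Material.

*Full counting statistics.* We consider the Gibbs state at $T=1/\beta$ of

$$H=-\frac12\sum_i\partial_i^2+g\sum_{i<j}\delta(x_i-x_j)-\bar\mu\hat N,\qquad 0<g<\infty. \tag{1}$$

The gas fills a hard-wall box whose size is sent to infinity first. Atoms are counted in $I=[-R/2,R/2]$. The generating function is $\chi(\lambda)=\sum_Ne^{\lambda N}P_N(R)$, with the sign of $\lambda$ opposite to that of Ref. [3].

Uniform ground states are labelled by their Fermi rapidity $Q$. The dressing of a function $f$ is defined by

$$f^{\rm dr}(k)=f(k)+\int_{-Q}^Q\Delta(k-k')f^{\rm dr}(k')\,dk',\qquad \Delta(k)=\frac{g}{\pi(g^2+k^2)}. \tag{2}$$

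Let $z_Q=1^{\rm dr}$, continued by zero for $|k|>Q$. The Luttinger parameter $K$, density $n$, sound velocity $c$ and chemical potential $\mu$ obey [2]

$$K=z_Q(Q)^2,\qquad dn=\frac K\pi\,dQ,\qquad c=\frac{\pi n}{K},\qquad d\mu=c\,dQ. \tag{3}$$

We write $e(n)$ for the ground-state energy density and $\mathcal P$ for the pressure. Bars refer to the unperturbed gas. Its Fermi rapidity is $q$ and its dressed energy is $\varepsilon=(k^2/2-\bar\mu)^{\rm dr}$.

*Effective electrostatics.* For Lipschitz functions $u(Q)$ of compact support in $[0,\infty)$, define

$$\mathcal F[u]=\int\Big(Ru+\frac12\,uAu\Big)dn,\qquad A=\big(-K^{-1}\partial_QK\partial_Q\big)^{1/2}, \tag{4}$$

with a Neumann condition at $Q=0$. The quadratic term is the energy of a potential with boundary values $u$ in a dielectric of permittivity $K(Q)$. Temperature and counting field enter only through the obstacle

$$u_\lambda(Q)=\big[\lambda+\beta(\bar\mu-\mu(Q))\big]_+-\big[\beta(\bar\mu-\mu(Q))\big]_+, \tag{5}$$

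where $y_+=\max(y,0)$.

Our main result is the following. Fix $g$, $\bar\mu>0$ and $RT>0$. Let $R\to\infty$, with $N/R$ tending to any limit in $[0,\infty)$. Then

$$\boxed{\ \ln P_N(R)=\inf_\lambda\big[\Lambda(\lambda)-\lambda N\big]+o(R^2),\qquad \Lambda(\lambda)=\inf_{u\ge u_\lambda}\mathcal F[u].\ } \tag{6}$$

The function $\Lambda$ is homogeneous of degree two in $(\lambda,R,\beta)$, and $\ln\chi=\Lambda+o(R^2)$ for $\lambda\propto R$.

The Bethe ansatz makes the functional explicit. With $\varphi(k)=-\int z_Q(k)\,du(Q)$,

$$\mathcal F=\frac R{2\pi}\int\varphi\,dk+\frac1{8\pi^2}\iint\varphi'(k)\varphi'(k')\ln\Big[1+\frac{g^2}{(k-k')^2}\Big]dk\,dk'. \tag{7}$$

*Short intervals.* An interval of fixed length has large deviations only at large $N$. For any fixed $R>0$, $T>0$, $g$ and real $\bar\mu$ we prove

$$\ln P_N(R)=-\frac3{10}\Big(\frac{9\pi^2g^2}{T}\Big)^{1/3}N^{5/3}+o(N^{5/3}),\qquad N\to\infty. \tag{8}$$

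The coefficient depends on neither $R$ nor the density. A static compression, which is all that a classical field allows, costs $gN^2/2RT$. For $N\gg T^2R^3/g$ it is cheaper for the cloud to expand in imaginary time and collapse back. The classical field tail therefore fails eventually, even inside the window of Ref. [3]. The same collapsing flow is known from the Kardar–Parisi–Zhang problem [15].

*Long intervals.* Let $RT\to\infty$ with $N/R$ convergent, and with $T$ either fixed or tending to zero. Then

$$\ln P_N(R)=-\frac RT\sup_\mu\Big[(\mu-\bar\mu)\frac NR-\mathcal P(\mu)+\bar{\mathcal P}\Big]+o(R/T), \tag{9}$$

where $\mathcal P$ is the Yang–Yang pressure at the limiting temperature. This is the expected thermodynamic law, here proved at every coupling and density. For a quasi-condensate, $\mathcal P\simeq\mu^2/2g$, it gives the long-interval Gaussian of Ref. [3].

*Intermediate intervals.* Equation (6) describes intervals comparable to the thermal length $\bar c/T$. For nonzero $\lambda>-\beta\bar\mu$, define $Q_\lambda$ by $\mu(Q_\lambda)=\bar\mu+\lambda T$. The minimizer leaves the obstacle on a single interval $G\ni Q_\lambda$, where it solves a linear equation:

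$$\sigma\equiv R+Au=0\ \text{ on }G,\qquad u=u_\lambda,\ \ \sigma\ge0\ \text{ outside }G. \tag{10}$$

The atom number conjugate to $\lambda$ is $N_\lambda=\int_{Q<Q_\lambda}\sigma\,dn$.

Since $\int u_\lambda\,dn=\beta[\mathcal P(\bar\mu+\lambda T)-\bar{\mathcal P}]$, we have

$$0\le\Lambda(\lambda)-\beta R\big[\mathcal P(\bar\mu+\lambda T)-\bar{\mathcal P}\big]\le\frac12\int u_\lambda Au_\lambda\,dn. \tag{11}$$

The right side is independent of $R$, so Eq. (6) joins Eq. (9) for $R\gg\bar c/T$.

For $RT\to0$ the obstacle becomes a step of height $\lambda$ on $[0,q]$, and Eq. (6) gives the purely quantum exponent at every filling. If also $N=0$, one minimizes Eq. (7) over $\varphi$ supported in $[-q,q]$. This recovers the integral equation of Refs. [10–12].

*Emptiness probability.* For $N=0$ the obstacle is $-\beta(\bar\mu-\mu)_+$. It is itself the minimizer exactly when $R\ge R_c$, where

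$$R_c=\frac1{\pi T}\int_{-q}^q\frac{\varepsilon'(k)}{k}\,\frac{g^2}{g^2+k^2}\,dk. \tag{12}$$

For $R\ge R_c$, up to $o(R^2)$,

$$\ln P_0=-\frac{\bar{\mathcal P}R}T+\frac1{8\pi^2T^2}\iint_{-q}^q\varepsilon'(k)\varepsilon'(k')\ln\Big[1+\frac{g^2}{(k-k')^2}\Big]dk\,dk'. \tag{13}$$

Just below $R_c$ the exponent departs from Eq. (13) by an amount of exact order $(R_c-R)^3$. The passage from quantum to thermal voids is thus a third-order transition at every coupling. For $g\to\infty$, Eq. (12) gives the free-fermion value $R_c=2\bar c/\pi T$ [14].

In the weak coupling limit, taken after $R\to\infty$, we find $R_c=\bar c/T$ and

$$\ln P_0\simeq-\frac{8\bar n\bar c^3}{3\pi T^2}\int_0^1\Big(\frac{RT}{\bar c}-t\Big)_+(1-t^2)^{3/2}\,dt. \tag{14}$$

For $RT\ll\bar c$ this tends to the known value $-4\bar n\bar cR^2/3\pi$ [9]. For $R\ge R_c$ it equals $-g\bar n^2R/2T+8\bar n\bar c^3/15\pi T^2$, whose first term is the classical result. In this limit the power 3 of the singularity softens to $7/2$.

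*Concluding remarks.* Equations (6), (8) and (9) remove the restrictions on coupling and temperature from the theory of large number fluctuations. They give leading exponents only. Typical fluctuations on mesoscopic intervals, treated in Ref. [3], are outside their scope. We reach zero temperature as the limit $RT\to0$ after $R\to\infty$, and we have not proved that these two limits commute.

## Supplemental Material

### S1. Microscopic bounds

Temperatures are bounded above, and $C$ denotes constants independent of the size of the box and of the large parameter. Write $Z[V]=\mathrm{Tr}\,e^{-\beta(H-\sum_iV(x_i))}$ and $Z=Z[0]$. We use two standard facts [16]. A Dirichlet (D) wall lowers a partition function and a Neumann (N) cut raises it. Both boundary conditions give the same thermodynamic limit.

**Walls.** Choose a smooth $\alpha$ with $\alpha(x)^2+\alpha(-x)^2=1$ and $\alpha=0$ for $x\le-1$. The reflection map [16]

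$$\psi\mapsto\psi(|x_1|,|x_2|,\dots)\prod_i\alpha(x_i)$$

is an isometry from states on $[0,\ell]$ to states on $[-1,\ell]$. It does not raise the interaction energy, and it raises the kinetic energy by at most $C\hat N_{[0,1]}$. The Peierls–Bogoliubov inequality gives $Z^{\rm DD}_{\ell+1}\ge Z^{\rm ND}_\ell e^{-C\beta\langle\hat N_{[0,1]}\rangle}$. The same inequality and a Neumann cut give

$$\beta\langle\hat N_{[0,1]}\rangle\le\ln\frac{Z_1^{\rm NN}(\bar\mu+1)\,Z^{\rm ND}_{\ell-1}}{Z^{\rm ND}_\ell}\le C\beta,$$

because $Z^{\rm ND}_\ell$ increases with $\ell$.

Let $J$ be an interval, $J'$ its enlargement by one at each end, and $Z_{\rm out}$ the Dirichlet partition function of the complement of $J$. For $V$ supported in $J$ we obtain

$$Z\ge Z_{\rm out}Z_J^{\rm DD},\qquad Z[V]\le e^{C\beta}Z_{\rm out}Z_{J'}^{\rm NN}[V]. \tag{S1}$$

**Upper bound.** We use a time-dependent version of Davies' exponential weights [17]. Let $\theta(x,\tau)$ be smooth, supported in $x\in J$, and satisfy

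$$\theta(x,\beta)-\theta(x,0)\ge\lambda\,1_I(x). \tag{S2}$$

Put $\Theta_\tau=\sum_i\theta(x_i,\tau)$ and $Y_\tau=e^{\Theta_\tau}e^{-\tau H}e^{-\Theta_0}$. Then $Z\chi(\lambda)\le\mathrm{Tr}\,Y_\beta$. For $\psi=Y_\tau\psi_0$, integration by parts gives

$$\frac12\frac d{d\tau}\|\psi\|^2=-\Big\langle\psi\Big|H-\sum_iV_\tau(x_i)\Big|\psi\Big\rangle,\qquad V_\tau=\partial_\tau\theta+\tfrac12(\partial_x\theta)^2.$$

Let $E_1(\tau)\le E_2(\tau)\le\dots$ be the eigenvalues of this operator at fixed total atom number. The same identity holds on the $j$th antisymmetric tensor power. Hence the product of the $j$ largest singular values of $Y_\beta$ is at most $\exp[-\int(E_1+\dots+E_j)d\tau]$.

Domination of all such products implies domination of the sums, so $\mathrm{Tr}\,Y_\beta\le\sum_ie^{-\int E_id\tau}$. Summing over atom numbers and using Hölder's inequality,

$$\ln\chi(\lambda)\le\frac1\beta\int_0^\beta\ln\frac{Z[V_\tau]}{Z}\,d\tau. \tag{S3}$$

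Suppose that $|J|=O(R)$ and that $V_\tau$ is bounded and varies on the scale $R$. Apply Eq. (S1) and cut $J'$ into Neumann cells, whose length is sent to infinity after $R$. This gives

$$\ln\chi(\lambda)\le\mathcal A[\theta]+o(\beta R),\qquad \mathcal A[\theta]=\iint\big[\mathcal P(\bar\mu+V_\tau)-\bar{\mathcal P}\big]dx\,d\tau, \tag{S4}$$

with $\mathcal P$ taken at the limiting temperature.

**Lower bound.** We use a variational inequality familiar from stochastic mechanics [18]. Let $\xi_\tau\ge0$ be normalized Dirichlet states on $J\supseteq I$ with $\xi_\beta=\xi_0$. Let $\xi_0$ have exactly $N$ atoms in $I$. Let $\mathbf w$ be a velocity field in configuration space with $\partial_\tau\xi^2+\nabla\cdot(\xi^2\mathbf w)=0$. For $\zeta=\ln(e^{-\tau H_J}\xi_0/\xi_\tau)$,

$$\frac d{d\tau}\int\xi^2\zeta=-\langle\xi|H|\xi\rangle+\int\xi^2\Big(\frac12|\nabla\zeta|^2+\mathbf w\cdot\nabla\zeta\Big)\ge-\langle\xi|H|\xi\rangle-\frac12\int\xi^2|\mathbf w|^2.$$

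By Jensen's inequality, $\ln\langle\xi_0|e^{-\beta H_J}|\xi_0\rangle$ is at least $\int\xi^2\zeta$ at $\tau=\beta$. Positivity of the Feynman–Kac weights gives $ZP_N\ge Z_{\rm out}\langle\xi_0|e^{-\beta H_J}|\xi_0\rangle$. With Eq. (S1), for $|J|\to\infty$,

$$\ln P_N\ge-\int_0^\beta\Big[\langle\xi|H|\xi\rangle+\frac12\int\xi^2|\mathbf w|^2\Big]d\tau-\beta|J|\big(\bar{\mathcal P}+o(1)\big). \tag{S5}$$

### S2. Long intervals and the far tail

**Proof of Eq. (9).** Take $\theta=\tau b(x/R)$, where the smooth function $b$ approximates $(\mu-\bar\mu)1_{[-1/2,1/2]}$ from above. Then $\partial_x\theta=O(1/RT)\to0$. Equation (S4) and $P_N\le e^{-\lambda N}\chi(\lambda)$, with $\lambda=\beta(\mu-\bar\mu)$, give the upper bound.

For the lower bound, put Dirichlet walls at $\pm R/2$ with $N$ atoms between them and use Eq. (S1). The free energy between the walls converges to the Legendre transform of $\mathcal P$.

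**Proof of Eq. (8).** Let $a(\tau)>0$ solve $\ddot a=-3g/2a^2$ with $a(0)=a(\beta)=0$. For this radial Kepler orbit,

$$D\equiv g\int_0^\beta\frac{d\tau}a=2\Big(\frac{\pi^2g^2\beta}3\Big)^{1/3},\qquad\int_0^\beta\dot a^2d\tau=\frac32D.$$

The coefficient in Eq. (8) is $9D/20$.

For the lower bound put $X=R/2+N^{1/3}a$, $\xi^2=\prod_{i=1}^N\rho(x_i/X)/X$ and $w_i=x_i\dot X/X$. Here $\sqrt\rho$ is smooth and supported in $(-1,1)$, and $\rho(y)$ approximates $\frac34(1-y^2)$. The interval $J$ has length $O(N^{1/3})$. Up to an arbitrarily small relative error, the cost in Eq. (S5) is

$$\int_0^\beta\Big(\frac{N\dot X^2}{10}+\frac{3gN^2}{10X}\Big)d\tau+O(N)\le\frac9{20}DN^{5/3}+O(N).$$

The upper bound needs $\ln Z_1^{\rm NN}(\mu)\le(1+o(1))\beta\mu^2/2g$ as $\mu\to\infty$. To prove it, cut the unit interval into Neumann cells of length $\ell\simeq\mu^{-3/4}$. In a cell with $p$ atoms, share half of the kinetic energy equally among the pairs.

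For $p\le3\mu\ell/g$, the dimensionless coupling of a pair is $O(pg\ell)\to0$. First-order perturbation theory then bounds this half plus the interaction from below by $(1-o(1))gp(p-1)/2\ell$. The pair bound per atom increases with $p$, so it exceeds $\mu+1$ for larger $p$. After subtracting $(\mu+1)p$ we are left with at least $-(1+o(1))\ell\mu^2/2g$. The rest of the Hamiltonian is an ideal gas at chemical potential $-1$, which adds $O(1)$ per cell to the logarithm.

Now take $\theta=N^{2/3}\vartheta(x/N^{1/3},\tau)$, odd about $\tau=\beta/2$, with

$$\vartheta=\min\Big\{0,\ \frac{\dot a}{2a}x^2-\frac{3g}4\int_\tau^{\beta/2}\frac{d\tau'}{a}\Big\},\qquad0<\tau<\beta/2.$$

Its support is bounded. Where it is nonzero, $\partial_\tau\vartheta+\frac12(\partial_x\vartheta)^2=\frac{3g}{4a}(1-x^2/a^2)$. Shift it slightly in $\tau$ and mollify it. Up to arbitrarily small relative errors, Eq. (S2) then holds with $\lambda=\frac34DN^{2/3}$, and Eqs. (S1) and (S3) give

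$$\ln\chi\le\iint\frac{(V_\tau)_+^2}{2g}\,dx\,d\tau\le\frac3{10}DN^{5/3}.$$

Thus $\ln P_N\le\ln\chi-\lambda N\le-(\frac9{20}D-o(1))N^{5/3}$.

### S3. The obstacle problem

**Dressing.** Differentiating Eq. (2) in $k$ and $Q$ gives

$$\frac d{dQ}f^{\rm dr}(Q)=(f')^{\rm dr}(Q)+2r\,f^{\rm dr}(-Q),\qquad r=[\Delta(\cdot+Q)]^{\rm dr}(Q). \tag{S6}$$

In particular $K'/K=4r$. Dressing preserves positivity, and $g\Delta(k+Q)\le\int_{k+Q}^\infty\Delta\le1-\int_{-Q}^Q\Delta(k-k')dk'$. The last function has dressing 1, so $0\le K'/K\le4/g$. Also $K$ is analytic with $K(0)=1$. Hence $c\sim Q$ near zero, and $c$ is bounded away from zero for $Q\ge1$.

Applied to $\cos\omega k$ and $\sin\omega k$, Eq. (S6) shows that $B_\omega=(\cos\omega k)^{\rm dr}(Q)/\sqrt K$ obeys $A^2B_\omega=\omega^2B_\omega$. These are the modes of Ref. [12]. The Fourier transform of $z_Q$ has $Q$ derivative $2KB_\omega$, so $\hat\varphi(\omega)=2\pi\int uB_\omega\,dn$. Moreover,

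$$\int u^2dn=\frac1{4\pi^2}\int(1-e^{-g|\omega|})|\hat\varphi|^2d\omega. \tag{S7}$$

It suffices to check this for pairs of step functions, for which it reads $\int z_Q(z_{Q'}-\Delta*z_{Q'})dk=2\pi n(\min(Q,Q'))$. Thus $u\mapsto\hat\varphi$ is an isometry that turns $A$ into $|\omega|$. The logarithmic kernel has Fourier transform $2\pi(1-e^{-g|\omega|})/|\omega|$, and Eq. (7) follows.

**The semigroup.** The operator $e^{-sA}$ is the average of the heat operators $e^{-tA^2}$ with density $se^{-s^2/4t}/\sqrt{4\pi t^3}$. It therefore preserves positivity, and in the supremum norm

$$\|\partial_s^je^{-sA}f\|\le Cs^{-j}\|f\|,\qquad\|Af\|^2\le C\|f\|\,\|A^2f\|. \tag{S8}$$

For a smooth cutoff $\eta_M(Q)=\eta(Q/M)$, equal to 1 near the origin, this gives $\|A\eta_M\|\to0$ as $M\to\infty$.

Under the heat flow, $\partial_\mu f$ evolves with the generator $(nc)^{-1}\partial_Q\,nc\,\partial_Q$. This is a radial three-dimensional diffusion with bounded drift. So $e^{-sA}$ preserves upper and lower bounds on $\partial_\mu f$.

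**The minimizer.** Let $\lambda>-\beta\bar\mu$ be nonzero, and let $\varsigma=\operatorname{sgn}\lambda$. Starting from $u_\lambda$, iterate

$$u\mapsto\max\big(u_\lambda,\ e^{-\epsilon A}u-\epsilon R\big).$$

The iterates increase and obey

$$0\le-\varsigma\,\partial_\mu u\le\beta. \tag{S9}$$

They stay below $\lambda_+\eta_M$ once $M$ is so large that $\lambda_+\eta_M\ge u_\lambda$ and $\lambda_+\|A\eta_M\|\le R$. Their limit satisfies $R+\epsilon^{-1}(1-e^{-\epsilon A})u\ge0$, with equality where $u>u_\lambda$.

By Eq. (S9), these limits converge uniformly along a sequence $\epsilon\to0$. Testing against smooth functions shows that the final $u$ satisfies Eq. (10) with $G=\{u>u_\lambda\}$.

Equation (S9) and $u\le\lambda_+$ show that $u-u_\lambda$ is nondecreasing up to $Q_\lambda$, nonincreasing afterwards, and zero at $q$. Hence $G$ is a bounded interval around $Q_\lambda$ that excludes $q$. It is not empty, because $Au_\lambda\to-\infty$ at the convex kink $Q_\lambda$.

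The obstacle is convex in $\lambda$. For any $\tilde u\ge u_{\lambda'}$ we therefore have

$$\mathcal F[\tilde u]-\mathcal F[u]\ge\int\sigma(\tilde u-u)\,dn\ge\int\sigma(u_{\lambda'}-u_\lambda)\,dn\ge(\lambda'-\lambda)N_\lambda. \tag{S10}$$

So $u$ is the minimizer and $N_\lambda$ is a subgradient of the convex function $\Lambda$.

As $\lambda\to\infty$, $N_\lambda\to\infty$ by Eq. (11). As $\lambda\downarrow-\beta\bar\mu$, $N_\lambda\to0$, because $Q_\lambda\to0$ while $\int(Au)^2dn=\int u'^2dn$ stays bounded. For $\lambda\le-\beta\bar\mu$, $\Lambda$ is constant.

### S4. The instanton

**Hodograph map.** On the quadrant $s,Q>0$ put $U=e^{-sA}u$ and $v=\varsigma s$. Subscripts $s,v,Q$ now denote derivatives. Define

$$W=\tfrac12(\lambda_++Rv-\varsigma U),\qquad y=W_v,\qquad\tau=W_Q/c,\qquad x=y+v\tau,$$

$$\theta=vy+\big(\mu-\bar\mu+\tfrac12v^2\big)\tau-W,\qquad h=\tfrac12N_\lambda+ny-\int_0^Qy\,dn.$$

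The equation $\nabla\cdot(K\nabla W)=0$ gives $y_v=-\tau-c\tau_Q$, and $y_Q=c\tau_v$ holds by definition. Consequently

$$dh=n\,dx-nv\,d\tau,\qquad d\theta=v\,dx+\big(\mu-\bar\mu-\tfrac12v^2\big)d\tau, \tag{S11}$$

and $\partial(x,\tau)/\partial(v,Q)=-c|\nabla\tau|^2$. Equation (S9) and positivity of the diffusion kernel give $0<\tau<\beta/2$ for $s>0$.

To describe the vacuum, attach to the side $Q=0$ the flap $\{(s,\tau):0<\tau\le\tau(s,0)\}$. On it $n=\mu=0$, and $W$ and $y$ keep their values at $(s,0)$. The formulas for $x,\theta,h$ are used with $\tau$ as an independent variable. Equation (S11) still holds. The Jacobian is $\partial x/\partial v=\tau-\tau(s,0)\le0$, of the same sign as before. Call the enlarged domain $\Sigma$.

**Boundary regularity.** The function $\nabla^2U=-(K'/K)U_Q$ is locally bounded by Eq. (S9). On $s=0$, $U$ has Neumann data on $G$ and Dirichlet data elsewhere. Four places need attention.

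1. At an end of $G$ the boundary condition changes type. There a finite-energy solution with bounded Laplacian and smooth one-sided data is a $C^1$ function plus a multiple of the square-root singular solution [19]. The multiple vanishes because $U_Q$ is bounded.
2. If $q$ is not an end of $G$, the concave kink there adds a positive multiple of $\operatorname{Re}(z\ln z)$, $z=s+i(Q-q)$, to a $C^1$ function. As $z\to0$ we get $x\to+\infty$, $\theta\to0$ and $h-\bar nx\to$ const.
3. Even reflection in $Q$ and Schauder estimates make $U$ of class $C^2$ up to $Q=0$. Thus $\tau$ is continuous there.
4. At infinity $(x,\tau)\to(R/2,0)$. For $s\to\infty$ this follows from Eq. (S8) and $2n\tau=\varsigma\int_0^QU_{ss}\,dn$. For bounded $s$ and $Q\to\infty$, $U$ is square integrable and vanishes on $s=0$, so local elliptic estimates give $\nabla U\to0$.

On $s=0$ we have $x=\sigma/2\ge0$, and the definitions give:

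| Part of the line $s=0$ | Image | Boundary value |
|---|---|---|
| $u=u_\lambda$, flat, adjacent to $q$ | $\tau=0$ | $\theta=0$ |
| $u=u_\lambda$, sloped | $\tau=\beta/2$ | $\theta=0$ |
| $G$ | $x=0$ | $h=0$ |
| the other flat part, if present | $\tau=0$ | $\theta=-\lambda/2$ |

The side $s=0$ of the flap is a point or maps into $x=0$. Its bottom maps onto an empty segment of $\tau=0$ ending at $R/2$. Since $y_s=-\varsigma\tau$ at $Q=0$, this segment lies outside $I$ for $\lambda>0$ and inside for $\lambda<0$.

**Invertibility.** The sloped part is present. Otherwise the boundary of $\Sigma$ would map into the two coordinate half-axes, and the map would have degree zero everywhere. Its Jacobian has one sign, so it would vanish identically. That forces $u=0$, contrary to $\sigma=0$ on $G$.

Remove a small half-disc around $(0,q)$. Its arc maps to large $x$ and joins $\tau=0$ to $\tau=\beta/2$. As the half-disc shrinks, the image of the boundary winds once around each point of $\Omega=\{x>0,\ 0<\tau<\beta/2\}$ and around no exterior point. Because the Jacobian has one sign, almost every point of $\Omega$ has exactly one preimage.

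Thus $h$ and $\theta$ are functions on $\Omega$. Test functions on $\Omega$ pull back to compactly supported functions on $\Sigma$, so Stokes' theorem shows that Eq. (S11) gives their weak gradients. These are bounded away from $(R/2,0)$. There $h$ and $\theta$ are Lipschitz and take the boundary values listed above.

They are also continuous at $(R/2,0)$. Both are monotone in $x$, so it suffices to compare their two limits along $\tau=0$.

- On the flap side, $h=N_\lambda/2$ and $2\theta=-\lambda_++\varsigma(U-sU_s)\to-\lambda_+$. Here we used Eq. (S8) and $\|U\|_\infty^2\le2\pi\|U\|_2\|AU\|_2\le C/s$.
- On the liquid side, $2\theta=-\lambda_+$ and $2h-N_\lambda=nAu-\int_0^QAu\,dn$. The function $Au$ has one sign beyond the support of $u$, and $\int\eta_MAu\,dn=\int uA\eta_M\,dn\to0$. So $Au$ is integrable with zero integral, and $2h\to N_\lambda$ along a sequence $Q\to\infty$.

Extend $h$ oddly and $\theta$ evenly in $x$. Extend $h$ evenly and $\theta$ oddly about $\tau=\beta/2$. The resulting periodic flow has $N_\lambda$ atoms in $I$ at $\tau=0$.

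The table shows that Eq. (S2) holds with equality outside the empty segments. On those segments $-2\theta(x,0)$ is monotone, between $\lambda$ and $0$ if $\lambda>0$, and between $u(0)\ge\lambda$ and $0$ if $\lambda<0$. Hence Eq. (S2) holds there too.

### S5. Matching the bounds

Define the hydrodynamic action

$$S[h]=\iint\Big[\frac{(\partial_\tau h)^2}{2\partial_xh}+e(\partial_xh)-\bar\mu\,\partial_xh+\bar{\mathcal P}\Big]dx\,d\tau.$$

It is dual to $\mathcal A$, as in optimal transport [20]. Equation (S11), the relation $\mathcal P+e=\mu n$ and integration by parts give

$$\mathcal A[\theta]+S[h]=\iint(\partial_xh\,\partial_\tau\theta-\partial_\tau h\,\partial_x\theta)\,dx\,d\tau=-2\int\theta(x,0)\,dh=\lambda N_\lambda. \tag{S12}$$

The integrand of $S$ is convex and nonnegative. So is that of $\mathcal A$, after the total derivative $\bar n\,\partial_\tau\theta$ is subtracted. Both integrals are therefore finite. The approximations below are made in the variables $x/R$ and $\tau/R$, before $R\to\infty$.

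**Upper bound.** Cut $\theta$ off at large $|x|$, where it tends to zero together with its gradient. On $[0,\beta/2]$ replace it by $\theta(x,\tau+\epsilon)$, continued by zero. Then mollify and reflect. By convexity and uniform convergence, $\mathcal A$ increases arbitrarily little. A small admixture of a smooth function that obeys Eq. (S2), strictly on this support, restores that condition. Equations (S4) and (S12) give

$$\ln\chi(\lambda)\le\lambda N_\lambda-S[h]+o(R^2). \tag{S13}$$

**Lower bound.** Make $h-\bar nx$ constant at large $|x|$, admix a small multiple of the uniform flow $\bar nx$, and mollify. The new flow is smooth and has positive density. By convexity its action increases arbitrarily little. By continuity of $h$, its atom number in $I$ changes arbitrarily little.

Place moving walls on the level lines $h\in p\mathbb Z$, up to the ends of an interval $J$ outside which the flow is static. Let $\xi$ be the product of the $p$-atom Dirichlet ground states of the cells.

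The cell lengths stay in a compact range and change at a rate $O(1/R)$. Each ground state is gapped and, in rescaled coordinates, depends smoothly on the length. The gap gives a Poincaré inequality for $\xi^2$ in each cell. The continuity equation is therefore solved by the velocity that interpolates linearly between the walls, plus a correction of mean square $O(R^{-2})$ per cell. The cost in Eq. (S5), divided by $R^2$, tends to $S/R^2$ as $R\to\infty$ and then $p\to\infty$.

Removing an atom from a cell raises the cost by at most $\beta\bar\mu$. We empty the cells that straddle $\pm R/2$ at $\tau=0$, and remove further atoms until exactly $N$ remain in $I$. Thus

$$\ln P_N\ge-S[h]-\beta\bar\mu(N_\lambda-N)-o(R^2) \tag{S14}$$

whenever $\lim N/R<N_\lambda/R$ or $N=0$.

**Proof of Eq. (6).** Equations (S13) and (S14) show that $\ln\chi(\lambda')\ge\lambda'N_\lambda-S[h]-o(R^2)$ for every $\lambda'\propto R$, with equality at $\lambda'=\lambda$. So the leading term of $\ln\chi$ exists and has $N_\lambda$ as a subgradient. By Eq. (S10) the same holds for $\Lambda$. Both functions are convex and vanish at $\lambda=0$, so they coincide for $\lambda>-\beta\bar\mu$. It follows that $S[h]=\Lambda^*(N_\lambda)$, where $\Lambda^*$ is the Legendre transform.

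The inequality $P_N\le e^{-\lambda N}\chi(\lambda)$ now gives the upper bound in Eq. (6).

For the lower bound, recall that $N_\lambda$ runs from $0$ to $\infty$. Across any jump of $N_\lambda$, $\Lambda^*$ is affine and $S$ is convex, so convex combinations of the flows fill the gap. Apply Eq. (S14) to flows whose atom number decreases to $N$. Continuity of $\Lambda^*$ on $[0,\infty)$ completes the proof. Finally, $P_0\le\chi$ and monotonicity of $\chi$ extend $\ln\chi=\Lambda+o(R^2)$ to $\lambda\le-\beta\bar\mu$.

### S6. Emptiness

**Critical length.** Put $f=(\bar\mu-\mu)_+$. The obstacle $-\beta f$ is the minimizer exactly when $\sigma_*=R-\beta Af\ge0$. For $Q>q$, $Af\le0$. For $Q<q$, Hopf's lemma applied to $\partial_\mu e^{-sA}f$ shows that $\partial_\mu Af<0$. Hence $R_c=\beta(Af)(0)$.

The function $\varphi$ associated with $f$ is $\int_0^{\bar\mu}z_Q\,d\mu=-\varepsilon$. Equation (S7) gives

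$$(e^{-sA}f)(0)=-\frac1{2\pi}\int(1-e^{-g|\omega|})e^{-s|\omega|}\hat\varepsilon\,d\omega.$$

Differentiating at $s=0$ yields

$$(Af)(0)=\frac1\pi\int_{-q}^q\varepsilon'(k)\Big(\frac1k-\frac k{k^2+g^2}\Big)dk,$$

which is Eq. (12). Equation (13) is Eq. (7) with $\varphi=\beta\varepsilon$.

**Order of the transition.** Let $\delta=R_c-R>0$ and $u=-\beta f+\tilde u$, with $\tilde u\ge0$ supported in $[0,q]$. The change in $\mathcal F$ is $\int(\sigma_*\tilde u+\frac12\tilde uA\tilde u)\,dn$. By the preceding argument, $\sigma_*+\delta$ is comparable to $Q^2$ near zero and exceeds a positive multiple of $Q^2$ on $[0,q)$.

The form $\int\tilde uA\tilde u\,dn$ is the minimum of $\pi^{-1}\iint K|\nabla\tilde U|^2$ over extensions $\tilde U$ of $\tilde u$. A trial function of width $\sim\delta^{1/2}$ and height $\sim\delta^{3/2}$ therefore lowers $\mathcal F$ by a positive multiple of $\delta^3$.

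Conversely, $K\ge1$ bounds the change from below by a problem with $K=1$ and a parabolic source. Rescaling turns that problem into a multiple of $\delta^3$ times the minimum of $\int[(Q^2-1)\tilde u+\frac12\tilde u|\partial_Q|\tilde u]\,dQ$. This minimum is finite and is attained at $\frac13(2-Q^2)_+^{3/2}$. The change is thus of exact order $\delta^3$.

**Weak coupling.** To leading order in $g/\bar n$,

$$q=2\bar c,\qquad gz_Q=\sqrt{Q^2-k^2},\qquad g\varepsilon=-\tfrac16(q^2-k^2)^{3/2},$$

and the kernel in Eq. (7) becomes $2\pi g\,\delta(k-k')$. Hence $\mathcal F=\frac1{2\pi}\int(R\varphi+\frac g2\varphi'^2)\,dk$.

The difference $\varphi-\beta\varepsilon$ is an Abel transform of $\tilde u$, so the constraint implies $\varphi\ge\beta\varepsilon$. Under this weaker constraint the minimizer is given by

$$g\varphi'(k)=k\min\Big(R,\ \frac\beta2\sqrt{q^2-k^2}\Big),$$

since $g\varphi''\le R$, with equality wherever $\varphi>\beta\varepsilon$. For this function $\varphi-\beta\varepsilon$ decreases with $|k|$. Abel inversion then gives $\tilde u\ge0$, so the original constraint holds as well. Substitution gives

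$$\partial_R^2\mathcal F=-\frac{8\bar n\bar c}{3\pi}\Big(1-\frac{R^2T^2}{\bar c^2}\Big)_+^{3/2},$$

with $\mathcal F=\partial_R\mathcal F=0$ at $R=0$. Integrating twice yields Eq. (14).
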